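\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Irreducibility and real roots of the Yablonskii--Vorob'ev polynomials for the second Painlev\'e hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomials $Q_n^{(N)}(z)$ that give the rational solutions of the $N$th member of the second Painlev\'e hierarchy are considered. A weighted count of their positive and negative roots is found for all $n$ and $N$. A closed formula for all coefficients is derived for $n\le 3N+1$. It is proved that, after the power of $z$ is removed, $Q_n^{(N)}$ is irreducible over $\mathbb Q$ in the whole range $N<n\le 3N+1$ for almost all $N$, and for every $N$ with $2N+3$ prime. The Clarkson--Mansfield conjecture on simple nonzero roots, previously known for $N=1$ and for $n\le 2N+1$, follows in these cases. It is also proved for $n\le 2N+3$ and every $N$, and for $n\le 2N+N^{0.94}$ and every large $N$.
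\end{abstract}

\emph{Keywords:} Yablonskii--Vorob'ev polynomials, second Painlev\'e hierarchy, real roots, irreducibility, Newton polygon

\section{Introduction}

The second Painlev\'e equation
\begin{equation}
w_{zz}=2w^3+zw+\alpha
\end{equation}
is the first member of a hierarchy $P_2^{(N)}$, $N\ge1$, of equations of order $2N$. At $\alpha=n\ge1$ the $N$th member has the rational solution
\begin{equation}\label{sol}
w(z;n)=\frac{d}{dz}\ln\frac{Q_{n-1}^{(N)}(z)}{Q_n^{(N)}(z)},
\end{equation}
where $Q_n^{(N)}$ is a monic polynomial \cite{CM}. Demina and Kudryashov \cite{DK} constructed these polynomials from the expansion of $w$ at infinity. They showed that
\begin{equation}\label{str}
Q_n^{(N)}(z)=\sum_{l\ge0}A_{n,(2N+1)l}\,z^{n(n+1)/2-(2N+1)l},
\end{equation}
and gave a recursion for the coefficients. We write $Q_n^{(N)}=z^{r_n}\widetilde Q_n^{(N)}$ with $\widetilde Q_n^{(N)}(0)\ne0$. The factor $\widetilde Q_n^{(N)}$ is a polynomial in $z^{2N+1}$, and it is nonconstant exactly when $n>N$.

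For $N=1$ the roots are simple \cite{FOU}, the nonzero ones are irrational \cite{R1}, and the real ones have been counted \cite{R2}. For $N\ge2$, Clarkson and Mansfield \cite{CM} conjectured that all nonzero roots are simple. This statement is assumed in the description of rogue wave patterns \cite{YY}. The strongest result known to us is due to Wu and Zhang \cite{WZ}. As a case of a theorem on a wider family of Wronskians, they proved the conjecture for $n\le2N+1$. They write $\widetilde Q_n^{(N)}$ through the characteristic polynomial of a sign-regular Cauchy matrix, whose eigenvalues are real and simple. We shall see that nonreal eigenvalues appear at $n=2N+2$, so that argument cannot be continued. We know of no irreducibility theorem in the literature for $N\ge2$.

In this paper we obtain the following results.
\begin{enumerate}
\item For all $n$ and $N$, the positive and the negative roots are counted, with a weight equal to one on simple and triple roots (Theorem~\ref{T:real}).
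\item For $n\le3N+1$, every coefficient in \eqref{str} is given in closed form (Theorem~\ref{T:coef}).
\item For all $N$ outside a set of density zero, and for all $N$ with $2N+3$ prime, $\widetilde Q_n^{(N)}$ is irreducible over $\mathbb Q$ for every $n$ with $N<n\le3N+1$ (Theorem~\ref{T:irr}).
\item The Clarkson--Mansfield conjecture holds in these cases, for $n\le2N+3$ and all $N$, and for $n\le2N+N^{0.94}$ and all large $N$ (Theorem~\ref{T:CM}).
\end{enumerate}
For a given large $n$, the result of \cite{WZ} gives simplicity for one half of the members $N<n$. We obtain the stronger property of irreducibility for a proportion $2/3-o(1)$ of them. The conjecture is not settled here for all $n$ and $N$.

Our count of real roots develops the interlacing argument used for $N=1$ in \cite{C,R2}. The reduction to a Cauchy matrix is an idea of \cite{WZ}; we carry it over to a larger range and use it arithmetically. The combination of Newton polygons with primes in short intervals is classical, see \cite{D,F}.

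The paper is arranged as follows. Section 2 contains the normalization and two local lemmas. Real roots and coefficients are treated in sections 3 and 4. Irreducibility is proved in section 5 and simplicity in section 6. The second member of the hierarchy serves as an example in section 7.

\section{Method applied}

Throughout, $M=2N+1$. We start from the Wronskian representation \cite{CM,BBB}
\[
Q_n^{(N)}=\prod_{k=1}^n(2k-1)!!\;\Wr(p_1,p_3,\dots,p_{2n-1}),\quad
\sum_{k\ge0}p_k\lambda^k=\exp\Big(z\lambda-\frac{4^N}{M}\lambda^M\Big).
\]
The substitution $z=(-1)^N4^{N/M}x$ turns $Q_n^{(N)}$ into a constant multiple of the monic polynomial
\begin{equation}\label{Wr}
P_n(x)=\prod_{k=1}^n(2k-1)!!\;\Wr(h_1,h_3,\dots,h_{2n-1}),\quad
\sum_{k\ge0}h_k\lambda^k=e^{x\lambda+\tau\lambda^M},
\end{equation}
where $\tau=t/M$ and $t=(-1)^{N+1}$. We write
\[
P_n(x)=x^{r_n}q_n(u),\qquad u=x^M=z^M/(-4)^N,
\]
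so that $q_n\in\mathbb Q[u]$ is monic and $q_n(0)\ne0$. Since $M$ is odd, the nonzero real roots of $P_n$ correspond to the real roots of $q_n$, with the same signs and multiplicities. The $P_n$ are Adler--Moser polynomials. With $P_{-1}=P_0=1$ they satisfy \cite{AM}
\begin{equation}\label{AM}
P_{k+1}'P_{k-1}-P_{k+1}P_{k-1}'=(2k+1)P_k^2,\qquad k\ge0.
\end{equation}

The first assertion of the next lemma is classical. We need the second one as well.

\begin{lemma}\label{L:mult}
Let $\mu_k$ be the order of vanishing of $P_k$ at a point $x_0$. Then $\mu_k=d_k(d_k+1)/2$ with an integer $d_k\ge0$, and
\begin{equation}\label{jump}
\lceil d_{k+1}/2\rceil-\lceil d_{k-1}/2\rceil=\sgn(\mu_{k+1}-\mu_{k-1}),\qquad k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We show by induction that there is an integer $e=e_k$ with
\[
\mu_{k-1}=e(e-1)/2,\qquad \mu_k=e(e+1)/2 .
\]
Take $e_0=0$. If $\mu_{k+1}=\mu_{k-1}$, we may take $e_{k+1}=-e$, and both sides of \eqref{jump} vanish.

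Otherwise \eqref{AM} gives $\mu_{k+1}+\mu_{k-1}-1=2\mu_k$. Then $\mu_{k+1}=(e+1)(e+2)/2$, and we take $e_{k+1}=e+1$. Here $\mu_{k+1}-\mu_{k-1}=2e+1$. The pair $(d_{k-1},d_{k+1})$ equals $(\max(e-1,0),\,e+1)$ for $e\ge0$, and $(|e|,\,\max(|e|-2,0))$ for $e<0$. In both cases \eqref{jump} holds.
\end{proof}

The order $r_n$ at the origin is known \cite{YY}, and so is the lowest coefficient for $N=1$ \cite{KO}. We need the sign of this coefficient for every $N$.

\begin{lemma}\label{L:zero}
Let $C_n=q_n(0)$, and let $i=aM+b$ with $0\le b<M$. Then
\[
\begin{array}{lll}
r_{i+1}-r_i=b+1, & \sgn(C_{i+1}/C_i)=t^a, & \text{if } b<N,\\[2pt]
r_{i+1}-r_i=b-2N,\quad & \sgn(C_{i+1}/C_i)=(-1)^bt^{a+1},\quad & \text{if } b\ge N.
\end{array}
\]
In particular, $\deg q_n=n-N$ for $N\le n\le3N+1$.
\end{lemma}

\begin{proof}
We have $h_k=\sum_yH_{k,y}\,x^y/y!$, where $H_{k,y}=\tau^g/g!$ if $k-y=gM$ with an integer $g\ge0$, and $H_{k,y}=0$ otherwise. By the Cauchy--Binet formula the Wronskian in \eqref{Wr} equals
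\[
\sum_J\det H_J\cdot\Wr(x^y/y!:\ y\in J).
\]
Here $J$ runs over the increasing $n$-tuples of nonnegative integers, and $H_J$ has the rows $1,3,\dots,2n-1$ and the columns $J$. The last Wronskian is a positive multiple of $x^{\sum_J y-n(n-1)/2}$.

The matrix $H_J$ splits into blocks according to residues modulo $M$. Hence $J$ contributes only if it has as many elements in each residue class as $\{1,3,\dots,2n-1\}$. Among such $J$ the least sum is attained only by the set made of the smallest members of each class.

For this $J$ each block has the form $\big(\tau^{\alpha_g-y}/(\alpha_g-y)!\big)$, with $\alpha_0<\alpha_1<\dots$ and $y=0,1,\dots$. Its determinant is a power of $\tau$ times the positive number $\prod_{g<g'}(\alpha_{g'}-\alpha_g)/\prod_g\alpha_g!$.

The number $2i+1$ is the $(a+1)$th positive odd number in its class. It is therefore matched with the column
\[
y_i=aM+2b+1\quad(b<N),\qquad y_i=aM+2b-2N\quad(b\ge N).
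\]
When $n$ passes from $i$ to $i+1$, the exponent of $x$ grows by $y_i-i$. The exponent of $\tau$ grows by $(2i+1-y_i)/M$, which is $a$ or $a+1$, respectively. The sequence $y_0,y_1,\dots$ acquires $0$ or $2N-b$ new inversions, respectively. This proves the formulas. They show that $\deg q_{i+1}-\deg q_i$ equals $0$ for $i<N$ and $1$ for $N\le i\le3N$.
\end{proof}

\section{Real roots of the polynomials}

To a real root of multiplicity $d(d+1)/2$ we assign the \emph{weight} $\lceil d/2\rceil$. Let $\nu_n^+$ and $\nu_n^-$ be the total weights of the positive and of the negative roots of $q_n$. Put
\[
K_n=\{k:\ 0\le k\le n-1,\ k\equiv n-1\ (\mathrm{mod}\ 2)\}.
\]

\begin{theorem}\label{T:real}
For all $N\ge1$ and $n\ge1$,
\[
\nu_n^+=\#\{k\in K_n:\ k\bmod M\ge N\},\qquad
\nu_n^-=\#\{k\in K_n:\ k\bmod M> N\}.
\]
\end{theorem}

\begin{proof}
Let $\rho_k=P_{k+1}/P_{k-1}$, and let $V(x)$ be the number of $k\in K_n$ with $\rho_k(x)<0$. By \eqref{AM}, $\rho_k$ increases strictly between its real poles. As $x$ increases, $\rho_k$ therefore changes from negative to positive at each zero, and from positive to negative at each pole. At a real point $x_0$ the function $V$ thus drops by
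\[
\sum_{k\in K_n}\sgn(\mu_{k+1}-\mu_{k-1})=\lceil d_n/2\rceil ,
\]
where we used \eqref{jump}. Since $\rho_k\sim x^{2k+1}$ at infinity, $V(+\infty)=0$ and $V(-\infty)=\#K_n$. Hence
\[
\nu_n^+=V(+0),\qquad \nu_n^-=\#K_n-V(-0).
\]

Let $b=k\bmod M$. We have $\rho_0=x$, and for $k\ge1$ we apply Lemma~\ref{L:zero} with $i=k-1$ and $i=k$. Near the origin $\rho_k$ is then asymptotic to a positive multiple of
\[
x^{2b+1}\quad(b<N),\qquad (-1)^Nt=-1\quad(b=N),\qquad -x^{2b-1-4N}\quad(b>N).
\]
So $\rho_k$ is negative just to the right of $0$ exactly when $b\ge N$. It is negative just to the left of $0$ exactly when $b\le N$.
\end{proof}

\textit{Remark 1.} For $N\le n\le2N+1$ the theorem gives $\nu_n^++\nu_n^-=n-N=\deg q_n$. The weight of a multiple root is less than its multiplicity, so all roots of $q_n$ are real and simple. This recovers the result of \cite{WZ} for the hierarchy. For $N=1$ we recover the count of \cite{R2}.

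\begin{lemma}\label{L:few}
If $2N+1\le n\le3N+1$, then $q_n$ has at most $(n-2N)/2$ distinct multiple roots.
\end{lemma}

\begin{proof}
The set $K_n$ contains every second integer of $[N,2N]$. By Theorem~\ref{T:real},
\[
\nu_n^++\nu_n^-\ge\lfloor(N+1)/2\rfloor+\lfloor N/2\rfloor=N .
\]
Give the weight $0$ to nonreal roots. The sum of multiplicity minus weight over all distinct roots is then at most $(n-N)-N$. Every term is nonnegative, and by Lemma~\ref{L:mult} a multiple root contributes at least $2$.
\end{proof}

\section{Coefficients of the polynomials}

In sections 4--6 we put $j=n-N$ and assume that $1\le j\le M$, that is, $N<n\le3N+1$. Let $I=\{0,\dots,j-1\}$ and $a^*=j-1-a$. Define $\kappa=((2N-1)!!)^2$ and
\[
\gamma_a=\prod_{i=1}^a\frac{2i+M}{2i},\qquad
\delta_a=\prod_{i=1}^a\frac{2i-M}{2i},\qquad
\chi_i=\frac{4i^2}{(2i-M)(2i+M)} .
\]
For $S\subset I$ let $\chi(S)$ be the product of $\chi_{b-a}$ over all pairs $a<b$ in $S$.

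\begin{theorem}\label{T:coef}
For $N<n\le3N+1$ we have $q_n(u)=\sum_{l=0}^j(-1)^lE_lu^{j-l}$, where
\begin{equation}\label{E}
E_l=\kappa^l\sum_{S\subset I,\ \#S=l}\chi(S)\prod_{a\in S}\gamma_a\gamma_{a^*}.
\end{equation}
Thus $A_{n,Ml}=(-1)^l(-4)^{Nl}E_l$ in \eqref{str}. Moreover,
\begin{equation}\label{dual}
\frac{\kappa^lE_{j-l}}{E_j}=\sum_{S\subset I,\ \#S=l}\chi(S)\prod_{a\in S}\delta_a\delta_{a^*},
\end{equation}
\begin{equation}\label{last}
E_j=\kappa^j\prod_{a=0}^{j-1}\prod_{i=1}^a\frac{2i+M}{2i-M}.
\end{equation}
\end{theorem}

\begin{proof}
The generating function of the $h_{2k+1}$ is
\[
\sinh(x\lambda+\tau\lambda^M)=\cosh(\tau\lambda^M)\,\big[\sinh x\lambda+\tanh(\tau\lambda^M)\cosh x\lambda\big].
\]
Removing the factor $\cosh(\tau\lambda^M)$ is a unitriangular change of the $h_{2k+1}$ with constant coefficients, so it preserves the Wronskian. Also $\tanh(\tau\lambda^M)=\tau\lambda^M+O(\lambda^{3M})$ and $2n-1<3M$. We may therefore replace $h_{2k+1}$ in \eqref{Wr} by
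\[
\varphi_k=\frac{x^{2k+1}}{(2k+1)!}+\tau\frac{x^{2k+1-M}}{(2k+1-M)!},\qquad 0\le k<n,
\]
where the second term is absent for $k<N$.

Put $\omega(y)=\prod_{i=0}^{n-1}(y-2i-1)$, and let
\[
U_i(y)=\frac{\omega(y)}{(y-2i-1)\,\omega'(2i+1)}
\]
be the Lagrange polynomials for the roots of $\omega$. The Wronskian is a constant multiple of $x^{-n(n-1)/2}\det\big(U_i(x\,d/dx)\varphi_k\big)$. Divide the $k$th row by $x^{2k+1}/(2k+1)!$. Since $P_n$ is monic, we get
\[
P_n=x^{n(n+1)/2}\det(1+B/u),\qquad
B_{ki}=\tau\,\frac{(2k+1)!}{(2k+1-M)!}\,U_i(2k+1-M),
\]
and the rows of $B$ with $k<N$ vanish.

Only the block $k=N+a$, $i=N+b$ with $a,b\in I$ remains. A diagonal conjugation replaces the factor $\omega'(2i+1)$ in $B_{ki}$ by $\omega'(2k+1)$. Now $2k+1-M=2a$, $2a-2i-1=-(M+2b-2a)$, and
\[
\omega(2a)=(-1)^{n-a}(2a-1)!!\,(M+2a^*)!!,\qquad
\omega'(2k+1)=(-1)^{a^*}2^{n-1}k!\,a^*! .
\]
After substitution the block becomes $-L$, where
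\[
L_{ab}=\frac{(M+2a)!!\,(M+2a^*)!!}{2^{j-1}\,a!\,a^*!\,M\,(M+2b-2a)}
=\kappa\,\gamma_a\gamma_{a^*}\,\frac{M}{M+2b-2a}.
\]
By Cauchy's formula, the principal minor of $\big(M/(M+2b-2a)\big)$ on a set $S$ equals $\chi(S)\ne0$. Hence $q_n(u)=\det(u-L)$, and expansion in principal minors gives \eqref{E}.

Formula \eqref{last} is the case $l=j$ of \eqref{E}. To obtain \eqref{dual}, note that
\[
\chi(I\setminus S)=\chi(I)\,\chi(S)\prod_{a\in S}\Big(\prod_{i=1}^a\chi_i\prod_{i=1}^{a^*}\chi_i\Big)^{-1},
\qquad
\gamma_a\prod_{i=1}^a\chi_i=\frac1{\delta_a}. \qedhere
\]
\end{proof}

\section{Irreducibility of the polynomials}

We call an integer $s$ \emph{good} for $j$ if $1\le s\le j$ and $M+2s$ has a prime divisor $p\ge j+s$ with $p^2\nmid M+2s$. In particular, $s\le j$ is good whenever $M+2s$ is prime. We write $v_p$ for the $p$-adic valuation, extended to $\overline{\mathbb Q}_p$.

\begin{lemma}\label{L:NP}
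Let $s$ be good for $j$, with the prime $p$. Write $j=\ell s+s_1$ with $0\le s_1<s$, and put $s_2=s-s_1$. Then the degree of any factor of $q_n$ in $\mathbb Q[u]$ has the form
\begin{equation}\label{deg}
m=k_1(\ell+1)+k_2\ell,\qquad 0\le k_1\le s_1,\quad 0\le k_2\le s_2,
\end{equation}
with integers $k_1,k_2$. For $k=k_1+k_2$ we have
\begin{equation}\label{approx}
|ms-kj|\le\min(ks,\ s^2/4).
\end{equation}
In addition, $v_p(E_j)=j\,v_p(\kappa)+j-s$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_j$ be the roots of $q_n$. Then \eqref{dual} is the $l$th elementary symmetric function of the numbers $\kappa/u_i$. For $1\le i<j$ we have
\[
2i-M\equiv2(i+s),\qquad 2i+M\equiv2(i-s)\pmod p,
\]
and $i+s<p$. Hence all $\delta_a$ with $a\in I$, and all $\chi_i$ with $i\ne s$, are $p$-adic units, while $v_p(\chi_s)=-1$ if $s<j$. The term of \eqref{dual} that belongs to $S$ therefore has valuation $-\Lambda(S)$, where $\Lambda(S)$ is the number of pairs $\{a,a+s\}\subset S$.

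The set $I$ splits into $s$ residue classes modulo $s$. Of these, $s_1$ have $\ell+1$ elements and $s_2$ have $\ell$ elements. Suppose that $S$ has $l'$ elements in a class of size $\ell'$. This class then contributes at most $l'(1-1/\ell')$ to $\Lambda(S)$, with equality only if $l'=0$ or $l'=\ell'$.

Let $\Phi$ be the continuous function with $\Phi(0)=0$ that has slope $\ell/(\ell+1)$ on $[0,s_1(\ell+1)]$ and slope $(\ell-1)/\ell$ on $[s_1(\ell+1),j]$. Summing over the classes gives $\Lambda(S)\le\Phi(\#S)$. For $\#S=s_1(\ell+1)$ equality holds for exactly one set, the union of the larger classes. For $\#S=j$ it holds for $S=I$, and $\Phi(j)=j-s$.

Thus no cancellation occurs at the vertices, and the graph of $-\Phi$ is the Newton polygon of the sequence \eqref{dual}. It follows that $s_1(\ell+1)$ of the numbers $\kappa/u_i$ have valuation $-\ell/(\ell+1)$, and the other $s_2\ell$ have valuation $-(\ell-1)/\ell$. The last assertion of the lemma is the case $l=j$.

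The roots of a rational factor that have a given valuation form a set stable under $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. Their product lies in $\mathbb Q_p$ and so has an integer valuation. Their number is therefore divisible by $\ell+1$ in the first case and by $\ell$ in the second. This proves \eqref{deg}. Finally, $ms-kj=k_1s_2-k_2s_1$, and each of the two products is at most $ks$ and at most $s_1s_2\le s^2/4$.
\end{proof}

\begin{lemma}\label{L:crit}
Let $\Sigma$ be a nonempty set of integers that are good for $j$. Suppose that their greatest common divisor is $1$ and that $s^3<2j$ for all $s\in\Sigma$. Then $\widetilde Q_n^{(N)}(z)$ is irreducible over $\mathbb Q$.
\end{lemma}

\begin{proof}
Let $q_n$ have a factor of degree $m$, and put $\sigma=\max\Sigma$. By \eqref{approx}, each $s\in\Sigma$ gives a fraction $k/s\in[0,1]$ with $|m/j-k/s|\le\sigma/(4j)$. Two of these fractions differ by at most $\sigma/(2j)<1/\sigma^2$, so they all coincide. The reduced denominator of their common value divides every $s\in\Sigma$. Hence $k=0$ or $k=s$, and \eqref{deg} gives $m=0$ or $m=j$. Thus $q_n$ is irreducible.

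Let $u_0$ be a root of $q_n$, and put $\beta=(-4)^Nu_0$. It remains to show that $z^M-\beta$ is irreducible over $\mathbb Q(u_0)$. As $M$ is odd, this can fail only if $\beta$ is a $p_0$th power in $\mathbb Q(u_0)$ for a prime $p_0\mid M$ \cite[Ch.~VI, \S9]{L}. In that case the norm $(-4)^{Nj}E_j$ of $\beta$ is a $p_0$th power in $\mathbb Q$.

By \eqref{last} this norm has $2$-adic valuation $2Nj$. Since $p_0\nmid2N$, we get $p_0\mid j$. The last assertion of Lemma~\ref{L:NP} now gives $p_0\mid s$ for every $s\in\Sigma$, which is a contradiction.
\end{proof}

We shall use three known facts. In the first two, $X\to\infty$, and ``almost all'' means all but $o(X)$ integers $x\in[X,2X]$.
\begin{itemize}
\item[(A)] (Matom\"aki and Radziwi\l\l\ \cite{MR}.) Let $g$ be a multiplicative function with values in $[-1,1]$, which may depend on $X$. Let $h\le X$ tend to infinity. For almost all $x$, the mean of $g$ on $(x,x+h]$ differs from its mean on $[X,2X]$ by $o(1)$.
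\item[(B)] (Koukoulopoulos \cite{K}, for a fixed modulus.) Fix $G$ and $\theta\in(1/6,1)$, and put $h=X^\theta$. For almost all $x$, the interval $(x,x+h]$ contains $(1+o(1))h/(\varphi(G)\ln X)$ primes in each reduced class modulo $G$. Here $\varphi$ is Euler's function.
\item[(C)] (The Brun--Titchmarsh inequality \cite{MV}.) An interval of length $h>G$ contains at most $2h/(\varphi(G)\ln(h/G))$ primes in a given class modulo $G$.
\end{itemize}

\begin{theorem}\label{T:irr}
The polynomials $\widetilde Q_n^{(N)}(z)$ are irreducible over $\mathbb Q$ for all $n$ with $N<n\le3N+1$ in each of the following cases:

1. $2N+3$ is prime;

2. $N$ lies outside a certain set of natural density zero.
\end{theorem}

\begin{proof}
In the first case $s=1$ is good for every $j\le M$, and we apply Lemma~\ref{L:crit} with $\Sigma=\{1\}$.

For the second case let $M\in[X,2X]$, and put $y=\ln\ln X$. We construct $\Sigma$ in three ranges of $j$. In each range we discard $o(X)$ values of $M$, and the discarded set does not depend on $j$.

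\emph{The range $j\le y$.} Only $O(X/y)$ integers up to $3X$ are divisible by the square of a prime greater than $y$. Only $(\ln X)^{O(y)}=o(X)$ of them have all prime divisors below $y+1$. If $M+2$ is of neither kind, then $s=1$ is good, and we take $\Sigma=\{1\}$.

\emph{The range $y<j\le X^{0.58}$.} An integer up to $3X$ has at most one prime divisor greater than $X^{0.6}$, counted with multiplicity. By Mertens' theorem, the proportion of odd integers in $[X,2X]$ that have such a divisor tends to $\ln(5/3)>0.51$.

Apply (A) with $h=y^{1/3}$ to the indicator function of the odd integers that have no such divisor. For almost all $M$, more than a proportion $0.505$ of the odd integers in $(M,M+h]$ have a prime divisor greater than $X^{0.6}$. Two of these integers are consecutive odd numbers, say $M+2s$ and $M+2s+2$. Then $s$ and $s+1$ are good, and $(s+1)^3\le y<j$. We take $\Sigma=\{s,s+1\}$.

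\emph{The range $X^{0.58}<j\le M$.} Put $h=X^{0.19}$. Let $\Sigma$ consist of all $s$ for which $M+2s$ is a prime in $(M,M+h]$. These $s$ are good, and $s^3\le X^{0.57}<j$. Apply (B) with $G=4\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$. For almost all $M$ the interval contains $(1+o(1))h/\ln X$ primes, and they occupy all reduced classes modulo $G$.

Suppose that a prime $p_0$ divides every $s\in\Sigma$. Then all primes of the interval lie in one class modulo $2p_0$. This is impossible for $p_0\le19$, because $2p_0\mid G$ and $\varphi(2p_0)\ge2$. For $23\le p_0\le\sqrt h/2$, by (C) the number of these primes is at most
\[
\frac{2h}{22\cdot0.095\,\ln X}<\frac{0.96\,h}{\ln X}.
\]
For larger $p_0$ it is at most $\sqrt h+1$. Both bounds contradict the count above. Hence the greatest common divisor of $\Sigma$ is $1$.

Lemma~\ref{L:crit} now applies to every $j\le M$. Summing over dyadic intervals $[X,2X]$ completes the proof.
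\end{proof}

\section{Simplicity of the nonzero roots}

To treat every $N$ we combine two bounds. Lemma~\ref{L:few} shows that the multiple roots are few, and the next lemma shows that each of them has many conjugates.

\begin{lemma}\label{L:large}
If $N$ is large enough and $2N+1\le n\le3N+1$, then every irreducible factor of $q_n$ over $\mathbb Q$ has degree at least $M^{0.95}/(90\ln M)$.
\end{lemma}

\begin{proof}
Put $H=M^{0.525}$. Baker, Harman and Pintz \cite{BHP} proved that for large $M$ the interval $(M,M+H]$ contains at least $0.09H/\ln M$ primes. Since $j>M/2$, they give as many good values $s\le H/2$.

Let $m\ge1$ be the degree of a factor. For each of these $s$ we have $\ell\ge j/(2s)\ge j/H$. Lemma~\ref{L:NP} then provides an integer $k$ with
\[
1\le k\le\frac m\ell\le\frac{mH}{j},\qquad
\Big|s-\frac{kj}{m}\Big|\le\frac{ks}{m}\le\frac{H^2}{2j}.
\]
Each $k$ serves at most $H^2/j+1\le2H^2/j$ values of $s$. Therefore
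\[
\frac{0.09H}{\ln M}\le\frac{2mH^3}{j^2},
\]
and the bound follows from $j>M/2$.
\end{proof}

\begin{theorem}\label{T:CM}
All nonzero roots of $Q_n^{(N)}(z)$ are simple in each of the following cases:

1. $n\le3N+1$, and $N$ is as in Theorem~\ref{T:irr};

2. $n\le2N+N^{0.94}$, and $N$ exceeds an absolute constant;

3. $n\le2N+3$, and $N$ is arbitrary.
\end{theorem}

\begin{proof}
The first case follows from Theorem~\ref{T:irr}. In the other two we may assume that $n\ge2N+2$ by Remark 1, and that $N\ge2$ by \cite{FOU}. Then $n\le3N+1$.

All conjugates of a multiple root are multiple roots. So if $q_n$ has a multiple root, Lemma~\ref{L:few} gives an irreducible factor of degree at most $(n-2N)/2$. In the second case this contradicts Lemma~\ref{L:large}.

In the third case the factor is linear. There is a prime in $[2N+2,3N+3]$ \cite{E}. It equals $M+2s$ with $1\le s\le(N+2)/2\le j/2$. This $s$ is good and has $\ell\ge2$, so \eqref{deg} excludes linear factors.
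\end{proof}

\textit{Remark 2.} In all these cases every weight equals one, so Theorem~\ref{T:real} gives the exact numbers of positive and negative roots. At $n=2N+2$ it gives $N$ real roots of $q_n$ out of $N+2$. Thus, for every $N$, the first nonreal roots of $q_n$ occur at $n=2N+2$.

\section{The polynomials associated with rational solutions of $P_2^{(2)}$}

The second member of the hierarchy is
\begin{equation}\label{P22}
w_{zzzz}-10w^2w_{zz}-10ww_z^2+6w^5-zw-\alpha=0 .
\end{equation}
Here $2N+3=7$ is prime, so $\widetilde Q_n^{(2)}$ is irreducible for $3\le n\le7$. The first value beyond the range of \cite{WZ} is $n=6$. With $u=z^5/16$, the polynomial tabulated in \cite{DK} becomes
\[
q_6(u)=u^4-756u^3-83349u^2-8251551u-74263959 .
\]
The constant term is $-3^9\cdot7^3\cdot11$, in agreement with \eqref{last}. The last four coefficients have the $7$-adic valuations $1,3,3,3$. All roots therefore have valuation $3/4$, as in the proof of Lemma~\ref{L:NP} with $s=1$. Since $K_6=\{1,3,5\}$, there are one positive root, one negative root and one pair of nonreal roots.

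For this member Theorem~\ref{T:real} counts the distinct real roots for every $n$. Indeed, by \eqref{sol} the residue of $w(z;n)$ at any point is $-e$, where $e=e_n$ is the integer from the proof of Lemma~\ref{L:mult}. The leading terms of \eqref{P22} give $e(e^2-1)(e^2-4)=0$. Hence no multiplicity exceeds $3$, and every weight equals one.

\section{Conclusion}

We have found the weighted numbers of positive and negative roots of the Yablonskii--Vorob'ev polynomials for every member of the $P_2$ hierarchy, and a closed formula for their coefficients when $n\le3N+1$. At primes dividing $2N+1+2s$ this formula determines the Newton polygon exactly. This gives irreducibility in the whole range $N<n\le3N+1$ for almost all $N$. Together with the count of real roots it extends the known range of the Clarkson--Mansfield conjecture for every $N\ge2$.

Two restrictions remain. The exceptional set in Theorem~\ref{T:irr} reflects the present knowledge of primes in short intervals. For $n>3N+1$ further terms of $\tanh(\tau\lambda^M)$ enter the determinant, and our proofs of irreducibility and simplicity do not apply.

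\end{document}
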